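\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFCm}{\mathrm{ZFC}^-}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\KMU}{\mathrm{KMU}}
\newcommand{\GBcU}{\mathrm{GBcU}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\AAA}{\mathrm{AAA}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\RU}{\mathsf{RU}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\ot}{ot}
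\DeclareMathOperator{\cf}{cf}

\title[Second-order reflection without abundance]{Second-order reflection with any number of urelements: bi-interpretation and strength without abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins and Yao proved that second-order reflection with the abundant atom axiom is bi-interpretable with a strong form of supercompactness. We remove the hypothesis of abundance, giving a bi-interpretation and an exact equiconsistency with an extension of $\ZFC$ for any number of atoms. As soon as there are more than $\Ord$ many atoms, reflection yields an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. This follows already from a nearly $\kappa^+$-supercompact cardinal $\kappa$ in $\ZFCm$, which proves a conjecture of Hamkins and Yao. Yet the theory is consistent relative to a quasicompact cardinal, and it does not prove that there is even a subtle cardinal. With as many atoms as classes of ordinals, its strength is exactly that of the scheme of $\Pi^1_n$-subcompact cardinals. With abundant atoms it is strictly stronger than a supercompact cardinal, and we identify the fragment that is bi-interpretable with supercompactness alone.
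\end{abstract}

\maketitle

\section{Class theory with many urelements}

A universe of sets built over urelements has two dimensions, the height of its ordinals and the width of its class of atoms. The reflection principle of Bernays \cite{Ber76} says that no second-order description singles the universe out from its transitive sets. For pure sets this is a modest demand, compatible with $V=L$. What does it demand of a universe that is wider than it is tall?

Yao \cite{Yao22} built such a reflecting universe from a cardinal $\kappa$ that is $\kappa^+$-supercompact, and left its strength open. Hamkins and Yao \cite[main theorem 30]{HY24} dealt with extremely wide universes. Under their abundant atom axiom, reflection is bi-interpretable with Kelley--Morse set theory with class choice and a cardinal that is supercompact and second-order $\Ord$-reflective. For universes that merely have more than $\Ord$ many atoms, they reduced $\Pi^1_1$ reflection to near $\kappa^+$-supercompactness in set theory without power set, and they conjectured that this gives at least an inner model with a measurable cardinal \cite[section 10]{HY24}.

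We shall extend their bi-interpretation to every width, prove the conjecture, and determine what the power class clause of abundance contributes. The results are assembled in main theorems \ref{Main.bi} and \ref{Main.strength}.

\subsection{Axioms}

We follow the conventions of \cite{HY24}. The class of atoms is $A$, the universe is $V(A)$, and $V$ is the class of pure sets. The theory $\GBcU$ is G\"odel--Bernays class theory with urelements and choice for sets. The theory $\KMU$ adds full class comprehension and a well-ordering of the universe, which may be longer than $\Ord$. The class choice scheme $\CC$ says that if $\forall x\,\exists X\,\varphi(x,X)$, then there is a single class $Y$ whose sections satisfy $\forall x\,\varphi(x,Y_x)$. The theory $\ZFCm$ is $\ZFC$ without power set, formulated with collection and the well-ordering principle.

\emph{Second-order reflection} is the scheme asserting that whenever $\varphi(X_1,\dots,X_k)$ holds, there is a transitive set $v$ such that
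$$\seq{v,\in,P(v)}\models\varphi(X_1\cap v,\dots,X_k\cap v).$$
Its restriction to $\Pi^1_n$ formulas is \emph{$\Pi^1_n$ reflection}. Throughout, $n\geq 1$. We write $\RU$ for $\GBcU$ with second-order reflection.

\begin{fact}[{\cite[theorem 23 and section 9]{HY24}}]\label{Fact.shape}
There is a second-order sentence $\sigma$, provable in $\GBcU$, such that any transitive set $v$ with $\seq{v,\in,P(v)}\models\sigma$ has the form $H_\mu(w)$: it consists of the objects of hereditary size less than an inaccessible cardinal $\mu$ over a set $w$ of atoms. The theory $\RU$ proves $\KMU+\CC$.
\end{fact}

As in \cite{HY24}, bi-interpretations may use parameters. The parameter we need is an enumeration of the atoms.

\subsection{Measuring the atoms}

A class is \emph{small} if it has strictly smaller size than $A$. The \emph{abundant atom axiom} $\AAA$ has three clauses: there are more than $\Ord$ many atoms; the subclasses of any small class can be listed as the sections of a class with a small index class; and a small union of small classes is small.

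We consider two weakenings besides the first clause alone. The atoms are \emph{weakly abundant} if the first and third clauses hold and there is no small class of largest size. We say that \emph{$\Ord$ has a power class} if every class of ordinals is a section of one fixed class $D\of V(A)\times\Ord$.

\section{Unrolling with any number of atoms}

Work in $\ZFCm$. A cardinal $\kappa$ is inaccessible if it is uncountable and regular and every smaller ordinal has a power set of size less than $\kappa$. For such $\kappa$ and any cardinal $\nu$, possibly finite, let $H$ be the least class containing the ``atoms'' $\seq{0,\xi}$ for $\xi<\nu$ and containing the ``set'' $\seq{1,y}$ whenever $y\of H$ has size less than $\kappa$. The members of $\seq{1,y}$ are declared to be the elements of $y$. We identify the pure sets of $H$ with $V_\kappa$.

An object of $H$ is determined by an element of $V_\kappa$ together with a sequence of fewer than $\kappa$ atoms. So $H$ is a set exactly when the cardinal
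$$\lambda=(\kappa+\nu)^{<\kappa}$$
exists, and then $|H|=\lambda$. In that case let $\HH(\kappa,\nu)$ be the two-sorted structure whose objects form $H$ and whose classes are all the subsets of $H$.

Let $\T$ be the theory, with constants $\kappa$ and $\nu$, consisting of $\ZFCm$ and the assertions that $\kappa$ is inaccessible, $\nu$ is a cardinal, and $\lambda$ exists and is the largest cardinal. The next theorem uses the unrolling construction of Marek and Mostowski \cite{MM75}, which Hamkins and Yao applied to abundant atoms and to exactly $\Ord^+$ many atoms.

\begin{theorem}\label{Theorem.unroll}
The theories $\KMU+\CC$ and $\T$ are bi-interpretable.
\end{theorem}

\begin{proof}
In a model of $\T$, the structure $\HH(\kappa,\nu)$ satisfies $\KMU+\CC$. The axioms for sets, with class parameters, hold because $\kappa$ is inaccessible. Comprehension comes from separation, the global well-order from the well-ordering principle, and $\CC$ from collection and choice.

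Conversely, the \emph{unrolling} $W$ of a model of $\KMU+\CC$ consists of the well-founded extensional class graphs with a top node, taken up to isomorphism. The members of a graph are the subgraphs determined by the immediate predecessors of its top node. This is a model of $\ZFCm$, whatever the number of atoms; see \cite[proofs of theorems 20 and 32]{HY24} and \cite{Wil18}. Its ordinals are the types of the class well-orders.

Fix a well-order of $V(A)$ of least possible type $\lambda$. It identifies the objects with the ordinals below $\lambda$ in $W$, and the class relations with exactly the relations on $\lambda$ in $W$. Every set in $W$ is coded by such a relation, so $\lambda$ is the largest cardinal there.

In this way $V(A)$ becomes a well-founded set structure in $W$, extensional on its non-atoms. Let $\kappa$ be the order type of its ordinals and $\nu$ the number of its atoms. Class replacement and power set in the original model make $\kappa$ inaccessible in $W$. A class is a set just in case it is equinumerous with an ordinal, so the extensions of the sets of this structure are precisely its subsets of size less than $\kappa$. Any bijection of the atoms with $\nu$ therefore extends by recursion to an isomorphism of the original model with $\HH(\kappa,\nu)^W$. In particular $\lambda=(\kappa+\nu)^{<\kappa}$, and $W\models\T$. The isomorphism is definable in the original model from a class coding the bijection.

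Finally, in a model of $\T$ every transitive closure has size at most $|H|$. The Mostowski collapse is thus a definable isomorphism of the unrolling of $\HH(\kappa,\nu)$ with the whole model.
\end{proof}

The hypotheses on the atoms translate directly into conditions on $\kappa$ and $\nu$.
\begin{center}
\begin{tabular}{ll}
more than $\Ord$ many atoms & $\nu>\kappa$\\
$\Ord$ has a power class & $2^\kappa\leq\lambda$\\
weakly abundant atoms & $\nu>\kappa$ is weakly inaccessible\\
abundant atoms & $\nu>\kappa$ is inaccessible, and so $\nu=\lambda$
\end{tabular}
\end{center}

\section{Reflective cardinals and subcompactness}

\begin{definition}[\cite{HY24}]
A cardinal $\kappa$ is \emph{$\lambda$-reflective for $\Pi^1_n$} if, whenever $M\supseteq\kappa$ is a structure of size at most $\lambda$ in a finite language and $\varphi$ is a $\Pi^1_n$ sentence true in $M$, there is a first-order elementary substructure $m\prec M$ satisfying $\varphi$ with $|m|<\kappa$ and $m\cap\kappa\in\kappa$. It is \emph{second-order $\lambda$-reflective} if this holds for each $n$, read as a scheme in $\ZFCm$.
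\end{definition}

Padding a structure shows that ``at most $\lambda$'' may be replaced by ``exactly $\lambda$.'' For fixed $n$, one universal $\Pi^1_n$ sentence does the work of all of them, since we may expand $M$ by arithmetic, a coding of finite sequences, and a constant for the code of $\varphi$. So the single assertion and the corresponding scheme agree. The notion is a form of Baumgartner's $\Pi^1_n$-indescribability of $P_\kappa\lambda$, for which see \cite{Cod20}.

\begin{fact}[{\cite[theorem 25]{HY24}}]\label{Fact.sc}
In $\ZFC$, a $\gamma$-supercompact cardinal is second-order $\gamma$-reflective, and a cardinal $\kappa$ that is $2^{\gamma^{<\kappa}}$-reflective for $\Pi^1_1$ is $\gamma$-supercompact.
\end{fact}

The following lemma extracts the part of the argument for \cite[theorems 28 and 30]{HY24} that does not depend on abundance.

\begin{lemma}[$\ZFCm$]\label{Lemma.transfer}
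Suppose that $\kappa$ is inaccessible and $\lambda=(\kappa+\nu)^{<\kappa}$ exists. Then $\HH(\kappa,\nu)$ satisfies $\Pi^1_n$ reflection if and only if $\kappa$ is $\lambda$-reflective for $\Pi^1_n$.
\end{lemma}

\begin{proof}
Suppose that $\kappa$ is reflective and $\varphi(\vec X)$ holds in $\HH(\kappa,\nu)$. Reflect $\varphi$ from the structure $H$, with predicates for $\vec X$, to some $m\prec H$. A nonempty set $x\in m$ is the range of a function in $m$ whose domain is an ordinal $\gamma\in m\cap\kappa$. Since $\gamma\of m$, all members of $x$ lie in $m$. So $m$ is the extension of a transitive set of $H$, to which $\varphi(\vec X)$ reflects.

Conversely, let $M\models\varphi$ be as in the definition. We may assume $\kappa\of M\of H$. Let $F:\omega\times M^{<\omega}\to M$ list Skolem functions for $M$, with tuples coded by iterated pairs in $H$. Take as class parameters $M$, its relations, $F$, and the domain of $F$. Reflect to a transitive set $v$ the assertion that $\omega$ exists, pairing holds, $F$ is total on that domain, and $M\models\varphi$. Then $m=M\cap v$ is closed under $F$, so $m\prec M$. Also $|m|<\kappa$, and $m\cap\kappa=v\cap\kappa$ is an ordinal. Every relation on $m$ is a subset of $v$, and therefore $m\models\varphi$.
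\end{proof}

When enough power sets fit below $\lambda$, reflectivity becomes a familiar embedding property. Subcompactness is due to Jensen, and the second-order versions to Neeman and Steel \cite{NS16} and Hayut and Magidor \cite{HM22}.

\begin{definition}
Let $\kappa$ be inaccessible and $\delta>\kappa$ regular. Then $\kappa$ is \emph{$\delta$-$\Pi^1_n$-subcompact} if, for every $X\of H_\delta$ and every $\Pi^1_n$ sentence $\varphi$ true in $\seq{H_\delta,\in,X}$, there are a regular $\bar\delta<\kappa$ and an elementary embedding
$$j:\seq{H_{\bar\delta},\in,\bar X}\to\seq{H_\delta,\in,X}$$
whose domain satisfies $\varphi$ and which sends its critical point to $\kappa$.
\end{definition}

For $n=1$ in $\ZFC$, the next lemma follows from \cite{HM22} and \cite[theorem 27]{HY24}.

\begin{lemma}[$\ZFCm$]\label{Lemma.subcompact}
Suppose that $\kappa$ is inaccessible, $\delta>\kappa$ is regular, and $H_\delta$ is a set. Then $\kappa$ is $\delta$-$\Pi^1_n$-subcompact if and only if it is $|H_\delta|$-reflective for $\Pi^1_n$.
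\end{lemma}

\begin{proof}
Assume subcompactness. Given $M\models\varphi$, we may suppose $\kappa\of M\of H_\delta$. Let $X$ code $M$ and its Skolem functions, and take $j$ reflecting the assertion $M\models\varphi$. Then $M\cap\operatorname{ran}(j)$ is as required.

Conversely, reflect $\varphi$ from $\seq{H_\delta,\in,X,\kappa}$ together with the second-order replacement axiom, which is $\Pi^1_1$. Let $N$ be the transitive collapse of the resulting substructure. By second-order replacement, the height $\bar\delta$ of $N$ is regular and $N$ contains all of its subsets of size less than $\bar\delta$. By elementarity, every transitive closure in $N$ is equinumerous with an ordinal of $N$. Hence $N=H_{\bar\delta}$, and the inverse of the collapse is the desired embedding.
\end{proof}

Jensen calls $\kappa$ \emph{quasicompact} if for every $X\of H_{\kappa^+}$ there is an elementary embedding $j:\seq{H_{\kappa^+},\in,X}\to\seq{H_{\theta^+},\in,Y}$ with critical point $\kappa$ and $j(\kappa)=\theta$. These embeddings are determined by short extenders. A cardinal $\kappa$ that is $2^\kappa$-supercompact is quasicompact in the target of its embedding, and so has many quasicompact cardinals below it. Jensen's proof that quasicompactness implies subcompactness extends to all second-order sentences.

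\begin{theorem}[$\ZFC$]\label{Theorem.quasi}
If $\kappa$ is quasicompact, then it is second-order $2^\kappa$-reflective. Consequently $\HH(\kappa,\kappa^+)$ and $\HH(\kappa,2^\kappa)$ are models of $\RU$.
\end{theorem}

\begin{proof}
Let $\kappa\of M\of H_{\kappa^+}$ and $M\models\varphi$. Choose $j$ for a set $X$ coding $M$ and a list $F$ of its Skolem functions, and let $M'$ and $F'$ be the objects coded by $Y$. Since $\kappa$ is inaccessible, so is $\theta$. The image $j[M]$ is a substructure of $M'$ closed under $F'$. It has size less than $\theta$, meets $\theta$ in an ordinal, and satisfies $\varphi$. The power set of any such substructure belongs to $H_{\theta^+}$, so the existence of one is a first-order statement about $\seq{H_{\theta^+},\in,Y}$. By elementarity, $M$ has a substructure with the corresponding properties at $\kappa$. The last assertion follows from lemma \ref{Lemma.transfer}.
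\end{proof}

\section{Bounded reflection bi-interprets exactly a supercompact cardinal}

The pure theory in the main theorem of Hamkins and Yao asks that the supercompact cardinal also be $\Ord$-reflective. This clause cannot be omitted, even for equiconsistency.

\begin{theorem}\label{Theorem.strict}
The theory $\KMU+\CC+\AAA+\Pi^1_1$ reflection proves that $\KM+\CC+{}$``there is a supercompact cardinal'' has a transitive set model.
\end{theorem}

\begin{proof}
In the unrolling, $\lambda$ is inaccessible and $\kappa$ is $\lambda$-reflective for $\Pi^1_1$. By fact \ref{Fact.sc}, $\kappa$ is supercompact in $V_\lambda=H_\lambda$. Lemma \ref{Lemma.subcompact} gives a regular $\bar\delta<\kappa$ with $H_{\bar\delta}\equiv V_\lambda$. Then $\bar\delta$ is inaccessible, and $\seq{V_{\bar\delta},\in,V_{\bar\delta+1}}$ is the required model.
\end{proof}

There is, however, a natural fragment of reflection that matches supercompactness alone. Let \emph{bounded reflection} be the reflection scheme for assertions $\varphi(\vec X,B)$ in which $B$ is a small class and every class quantifier has the form $\forall Y\of B$ or $\exists Y\of B$. The parameters $\vec X$ and the first-order quantifiers are unrestricted.

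\begin{theorem}\label{Theorem.bounded}
The theory $\KMU+\CC+\AAA+{}$bounded reflection is bi-interpretable with $\KM+\CC+{}$``$\kappa$ is supercompact.''
\end{theorem}

\begin{proof}
By \cite[theorem 20]{HY24}, passing to $V_\lambda$ and its subsets in the unrolling gives a bi-interpretation of $\KMU+\CC+\AAA$ with $\KM+\CC+{}$``$\kappa$ is inaccessible.'' So we work in $\T$ with $\nu=\lambda>\kappa$ inaccessible, and show that $\HH(\kappa,\lambda)$ satisfies bounded reflection just in case $\kappa$ is supercompact in $V_\lambda$.

Assume bounded reflection. A structure $M$ with $\kappa\of M\of H$ and $|M|<\lambda$ is contained in a small class $B$ closed under pairing. The assertion reflected in the second half of the proof of lemma \ref{Lemma.transfer} quantifies only over relations on $M$, and these are subclasses of $B$. Hence $\kappa$ is $\gamma$-reflective for $\Pi^1_1$ for all $\gamma<\lambda$. By fact \ref{Fact.sc}, it is supercompact in $V_\lambda$.

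Conversely, suppose that $\kappa$ is supercompact in $V_\lambda$ and that a bounded assertion $\varphi(\vec X,B)$ holds. It is a first-order statement about the two-sorted structure with sorts $H$ and $P(B)$. Since $|P(B)|<\lambda$, this structure has an elementary substructure of size less than $\lambda$ that includes $\kappa$, $B$, and the whole second sort. Let $N\prec H$ be its first sort. Then $N$ satisfies $\varphi(\vec X\cap N,B)$ in full second-order logic. By fact \ref{Fact.sc}, so does some $m\prec N$ with $|m|<\kappa$ and $m\cap\kappa\in\kappa$. As in lemma \ref{Lemma.transfer}, this $m$ is the extension of a transitive set of $H$.
\end{proof}

\section{More than $\Ord$ many atoms and inner models}

We turn to the conjecture. Schanker \cite{Sch13} calls $\kappa$ \emph{nearly $\lambda$-supercompact} if every subset of $\lambda$ belongs to a transitive set $P\models\ZFCm$, containing $\lambda$ and closed under ${<}\kappa$-sequences, that has an elementary embedding $j:P\to Q$ into a transitive set with critical point $\kappa$, $j(\kappa)>\lambda$, and $j[\lambda]\in Q$. One direction of \cite[theorem 27]{HY24} needs no power set axiom.

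\begin{lemma}[$\ZFCm$]\label{Lemma.near}
If $\kappa$ is nearly $\kappa^+$-supercompact, then it is inaccessible and $\kappa^+$-reflective for $\Pi^1_1$.
\end{lemma}

\begin{proof}
Write $\lambda=\kappa^+$. Each model $P$ contains all bounded subsets of $\kappa$, so power sets exist below $\kappa$. A witness that $\kappa$ is singular or not a strong limit is coded by a subset of $\lambda$. It therefore lies in some $P$, and is refuted by the usual argument for measurable cardinals.

Let $M$ be a structure on $\lambda$ satisfying a $\Pi^1_1$ sentence $\varphi$, and take $j:P\to Q$ with $M\in P$. The elementary substructure of $j(M)$ on $j[\lambda]$ is isomorphic to $M$. So it satisfies $\varphi$, and it does so in $Q$ by downward absoluteness. In $Q$ it has size less than $j(\kappa)$ and meets $j(\kappa)$ in $\kappa$. Hence $P$ believes that $\varphi$ reflects to a suitable $m\prec M$. It is right, since it contains all relations on $m$.
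\end{proof}

In $\ZFC$, lower bounds for this hypothesis are known from Schanker's work, as discussed in \cite[section 10]{HY24}. The difficulty in $\ZFCm$ is that $P(\kappa)$ may be a proper class. Nor can we just reflect the weak compactness of $\kappa$ into $V_\kappa$, since $\kappa$ can be the least weakly compact cardinal \cite{CGHS15}. We shall instead capture the combinatorics we need in a structure of size $\kappa^+$ and reflect that structure.

A \emph{coherent sequence} of length $\delta$ assigns to each limit ordinal $\alpha<\delta$ a club $C_\alpha\of\alpha$, in such a way that $C_\beta\cap\alpha=C_\alpha$ whenever $\alpha$ is a limit point of $C_\beta$. A \emph{thread} is a club $C\of\delta$ with $C\cap\alpha=C_\alpha$ at each of its limit points $\alpha<\delta$. The principle $\square(\mu)$ asserts that some coherent sequence of length $\mu$ has no thread. The principle $\square_\mu$ asserts that there is a coherent sequence of length $\mu^+$ whose clubs have order type at most $\mu$.

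\begin{fact}[Jensen, Schimmerling, Schindler and Steel \cite{JSSS09}]\label{Fact.JSSS}
Assume $\ZFC$. Let $\mu\geq\aleph_3$ be regular, with $\eta^{\aleph_0}<\mu$ for all $\eta<\mu$. If $\square(\mu)$ and $\square_\mu$ both fail, then there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals.
\end{fact}

The next lemma is a version without power set of the arguments of Solovay and Jensen against square; compare \cite{BF13}.

\begin{lemma}[$\ZFCm$]\label{Lemma.square}
Suppose that $\kappa$ is inaccessible and $\kappa^+$-reflective for $\Pi^1_1$. Then every coherent sequence of length $\kappa$ has exactly one thread, and $\square_\kappa$ fails.
\end{lemma}

\begin{proof}
If a coherent sequence $\vec C$ of length $\kappa$ had no thread, this would reflect to $\vec C\res\mu$ for some limit ordinal $\mu<\kappa$. But $C_\mu$ is a thread of $\vec C\res\mu$. Any two threads of $\vec C$ agree below each of their unboundedly many common limit points, and so they are equal.

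Now suppose that $\vec C$ is a $\square_\kappa$-sequence. Consider the structure on $\kappa^+$ with its order, the constant $\kappa$, the function $o(\alpha)=\ot(C_\alpha)$, and the function $c(\alpha,\xi)$ giving the $\xi$th element of $C_\alpha$. Reflect to a substructure $m$ the $\Pi^1_1$ assertion that $\kappa$ and the order type of the universe are both regular. Then $\mu=m\cap\kappa$ is regular and uncountable, and $\delta=\sup m<\kappa^+$ has cofinality $\ot(m)>\mu$.

We claim that $m$ contains each of its limit points $\gamma$ of cofinality $\omega$. Otherwise $\alpha=\min(m\setminus\gamma)$ is a limit ordinal above $\gamma$. By elementarity, the increasing sequence $\seq{c(\alpha,\xi)\mid\xi\in m\cap o(\alpha)}$ has supremum $\gamma$. If $o(\alpha)<\kappa$, then $o(\alpha)\of m$ and the supremum is $\alpha$. If $o(\alpha)=\kappa$, then $\cf(\gamma)=\mu$. Both are impossible.

It follows that the set $E$ of limit points of $C_\delta$ that lie in $m$ is unbounded in $\delta$. For $\alpha\in E$ we have $o(\alpha)=\ot(C_\delta\cap\alpha)<\kappa$ and $o(\alpha)\in m$. So $o$ maps $E$ injectively into $\mu$, contrary to $\cf(\delta)>\mu$.
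\end{proof}

\begin{theorem}[$\ZFCm$]\label{Theorem.inner}
Suppose that $\kappa$ is nearly $\kappa^+$-supercompact, or just that it is inaccessible and $\kappa^+$-reflective for $\Pi^1_1$. Then there is an inner model of $\ZFC$ with a proper class of strong cardinals and a proper class of Woodin cardinals. The same holds inside $V_\kappa$.
\end{theorem}

\begin{proof}
By lemma \ref{Lemma.near} we may assume the second hypothesis. Write $\lambda=\kappa^+$.

We first build a set $Y\of\lambda$ such that $L_\lambda[Y]$ is closed under threads. Fix subsets $e_\xi\of\kappa$ for $\xi<\lambda$, including codes for $V_\kappa$ and for every ordinal below $\lambda$. Fix a list $\seq{(\eta_\xi,\zeta_\xi)\mid\xi<\lambda}$ in which every pair of ordinals below $\lambda$ occurs unboundedly often. We define the blocks $y_\xi=\{\iota<\kappa\mid\kappa\cdot\xi+\iota\in Y\}$ by recursion. Put $y_{2\xi}=e_\xi$. If $\eta_\xi\leq\xi$ and the $\zeta_\xi$th element of $L[Y\cap\eta_\xi]$ is a coherent sequence of length $\kappa$, let $y_{2\xi+1}$ be its thread. Otherwise let $y_{2\xi+1}$ be empty. Since threads are unique, this is a definable recursion and needs no dependent choice scheme.

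Let $N=L_\lambda[Y]$. As $\lambda$ is regular, $N\models\ZFCm$. The even blocks ensure that $\kappa$ is inaccessible in $N$ and is its largest cardinal. Every element of $N$ belongs to some $L_\eta[Y]=L_\eta[Y\cap\eta]$ with $\eta<\lambda$, and has index below $\lambda$ there. So the odd blocks ensure that $\square(\kappa)$ fails in $N$.

Next we move into a model of $\ZFC$. By lemma \ref{Lemma.square}, the structure $\seq{N,\in,Y,\kappa}$ satisfies the $\Pi^1_1$ sentence saying that $\kappa$ and the height are regular and that the ordinals carry no $\square_\kappa$-sequence. Reflect this sentence and take the transitive collapse. The result is $L_\tau[B]$ for some $B\of\tau<\kappa$, with $\kappa$ collapsing to some $\mu$. Both $\mu$ and $\tau$ are really regular, $\mu$ is the largest cardinal of $L_\tau[B]$, and $\square_\mu$ really fails.

Since $V_\kappa\models\ZFC$, also $L_\kappa[B]\models\ZFC$. This model computes $\mu^+=\tau$ correctly, so $\square_\mu$ fails in it. By condensation, each of its subsets of $\mu$ lies in some $L_\beta[B\cap\eta]$ with $\beta,\eta<\tau$, and hence in $L_\tau[B]$. So in $L_\kappa[B]$ the cardinal $\mu$ is inaccessible and $\square(\mu)$ fails as well. Fact \ref{Fact.JSSS}, applied in $L_\kappa[B]$, gives the conclusion for $V_\kappa$.

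To obtain a model containing all the ordinals, it remains to show that $L_\kappa[B]\prec L[B]$, for then fact \ref{Fact.JSSS} applies in $L[B]$. Reflect from $N$ once more, now with $B$ and $\tau$ named by constants. The inverse of the collapse restricts to an elementary embedding $j:L_{\tau'}[B]\to L_\lambda[B]$, with critical point $\mu'>\tau$ and $\tau'=(\mu')^+<\kappa$. By collapsing the hull of $\operatorname{ran}(j)\cup\{\mu'\}$, we may replace the target by some $L_\beta[B]$ with $\beta<\kappa$, keeping the same critical point. Kunen's theorem \cite[theorem 21.1]{Kan03}, relativized to $B$, says that such an embedding with critical point below $|\tau'|$ yields $B^\sharp$. So $B^\sharp$ exists in $V_\kappa$.

For each limit ordinal $\alpha\geq\kappa$, form the model generated from $B^\sharp$ by $\alpha$ indiscernibles. It is well-founded, because a descending sequence would involve only countably many indiscernibles and so would have a copy in one of the corresponding models in $V_\kappa$. By remarkability, the transitive collapses of these models form an elementary chain of levels of $L[B]$. The chain begins with $L_\kappa[B]$ and its union is $L[B]$, as desired.
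\end{proof}

\section{Many atoms without subtle cardinals}

With abundant atoms, the large cardinals exist outright. We now show that without a power class for $\Ord$ they may be confined to inner models.

A cardinal $\delta$ is \emph{subtle} if for every club $C\of\delta$ and every list of sets $x_\alpha\of\alpha$ there are $\alpha<\beta$ in $C$ with $x_\beta\cap\alpha=x_\alpha$. Subtle cardinals are inaccessible, and all ineffable cardinals, in particular all measurable cardinals, are subtle.

The closest earlier result is that of Cody, Gitik, Hamkins and Schanker \cite{CGHS15}, who make a nearly $\lambda$-supercompact cardinal the least weakly compact cardinal. That cannot be done while preserving reflection beyond $\Pi^1_1$. We borrow from them and from Schanker the idea of adding more generic sets than any one structure can mention, and we use one spare generic set at each stage to destroy subtlety.

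\begin{theorem}\label{Theorem.force}
Let $\lambda_\alpha$ denote either $\alpha^+$ throughout, or the least inaccessible cardinal above $\alpha$ throughout. For every $n$ there is $n'$ such that $\ZFC$ proves the following. If $\kappa$ is inaccessible and $\lambda$-reflective for $\Pi^1_{n'}$, where $\lambda=\lambda_\kappa$, then there is a $\kappa^+$-c.c.\ forcing extension in which $\kappa$ is inaccessible, $\lambda^{<\kappa}=\lambda$, $\kappa$ is $\lambda$-reflective for $\Pi^1_n$, and no cardinal $\delta\leq\kappa$ is subtle.
\end{theorem}

\begin{proof}
Let $D$ be the set of Mahlo cardinals $\alpha\leq\kappa$. Reflecting the regularity of $\kappa$ into a given club shows that $\kappa\in D$. Note that $\lambda_\alpha^+<\beta$ for $\alpha<\beta$ in $D$.

We define an Easton support iteration $\PP_{\kappa+1}$ that is nontrivial exactly at the stages in $D$. Stage $\alpha$ will designate a function $a_\alpha:\alpha\to2$. In $V[G_\alpha]$, let
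$$T_\alpha=\{s\in 2^{<\alpha}\mid s\res\beta\neq a_\beta\text{ for all }\beta\in D\text{ with }\beta\leq\operatorname{dom}(s)\},$$
and let $\QQ_\alpha$ be the product of $\lambda_\alpha^+$ copies of $T_\alpha$ with supports of size less than $\alpha$. Write $b^\alpha_\xi$ for the generic branch on coordinate $\xi$, and put $a_\alpha=b^\alpha_0$.

We check the basic properties by induction on $\alpha\in D$. Every node of $T_\alpha$ has both of its immediate extensions in $T_\alpha$. By genericity no earlier $a_\beta$ is eventually zero, so any node can be extended by zeros to any greater length below $\alpha$. For infinite $\gamma<\alpha$, the conditions whose nontrivial coordinates all have length above $\gamma$ are therefore dense. They are also closed under descending sequences of length at most $\gamma$. Indeed, a coordinate that does not stabilize acquires a length above $\gamma$ of cofinality at most $\gamma$, and this length is not in $D$. By the $\Delta$-system lemma, $\QQ_\alpha$ is $\alpha^+$-c.c.

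The standard factor analysis of Easton iterations \cite[section 7]{Cum10} now gives the following for $\alpha\in D$: we may take $\PP_\alpha\of V_\alpha$; it is $\alpha$-c.c.; $\alpha$ remains inaccessible throughout; and the stages after $\alpha$ add no subsets of $\lambda_\alpha$. Counting names shows that $\lambda^{<\kappa}=\lambda$ in the extension. By the chain condition, we may take the conditions of $\PP_{\alpha+1}$ to be pairs $(r,f)$, where $r\in\PP_\alpha$ and $f$ is a function on a subset of $\lambda_\alpha^+$ of size less than $\alpha$ whose values are names in $V_\alpha$ for nodes of $T_\alpha$.

\smallskip\noindent\emph{There are no subtle cardinals.} Work in the extension, and let $\delta\leq\kappa$ be inaccessible. Let $C$ be the club of uncountable strong limit cardinals below $\delta$. For $\alpha\in C$, let $x_\alpha\of\alpha$ code which of the following cases holds, along with the indicated data.
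\begin{itemize}
\item If $\alpha$ is singular, code $\cf(\alpha)$ and a cofinal subset of $\alpha$ of that order type.
\item If $\alpha$ is inaccessible but not Mahlo, code a club in $\alpha$ containing no inaccessible cardinal.
\item If $\alpha$ is Mahlo, then $\alpha\in D$; code $a_\alpha$.
\end{itemize}
Suppose that $x_\beta\cap\alpha=x_\alpha$ for some $\alpha<\beta$ in $C$. In the first case, a set of ordinals would have the same order type as one of its proper initial segments. In the second, $\alpha$ would lie in the club chosen for $\beta$. In the third, $a_\beta\res\alpha=a_\alpha$, which $T_\beta$ forbids. So $\delta$ is not subtle.

\smallskip\noindent\emph{Reflecting a counterexample.} Suppose that $p$ forces $\dot M$ to be a structure on $\lambda$ satisfying a $\Pi^1_n$ sentence $\varphi$ that does not reflect. By the $\kappa^+$-c.c., we may assume that $p$ and $\dot M$ involve at most $\lambda$ coordinates of $\QQ_\kappa$. After permuting the coordinates of this last stage, we may assume that they all lie in $\lambda\setminus\{0\}$. Thus $p\in\RR$ and $\dot M$ is an $\RR$-name, where
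$$\RR=\PP_\kappa*\bigl(\dot\QQ_\kappa\res(\lambda\setminus\{0\})\bigr).$$
Choose a transitive $N\prec H_{\lambda^+}$ of size $\lambda$ containing $\kappa$, $\lambda$, $\RR$, $p$ and $\dot M$. Consider the following assertion.
\begin{quote}
$(*)$\quad $\kappa$ is Mahlo, $\lambda=\lambda_\kappa=|N|$, the poset $\RR$ is defined from $\kappa$ as above, $p\in\RR$, $\dot M$ is an $\RR$-name, and $p$ forces in $\PP_{\kappa+1}$ that $\dot M$ is a structure on $\lambda$ satisfying $\varphi$.
\end{quote}
This is expressed in $H_{|N|^+}$ by a first-order formula depending only on $n$, with the code of $\varphi$ as a parameter. To see this, note that $\PP_{\alpha+1}$ is a subclass of $H_{\lambda_\alpha^+}$, definable uniformly in $\alpha\in D$. Every relation on $\lambda_\alpha$ in its extension has a nice name in $H_{\lambda_\alpha^+}$. First-order statements about finitely many such names are decided by a complete subforcing of size $\lambda_\alpha$. Finally, each block of second-order quantifiers becomes a quantification over names and conditions.

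The elements of $H_{|N|^+}$ are coded by well-founded relations on $N$. So $(*)$ is expressed, uniformly in $N$, by one second-order sentence over $\seq{N,\in}$ with constants. Let $n'$ be such that this sentence is $\Pi^1_{n'}$.

Reflect it and collapse. We obtain an elementary embedding $j:\bar N\to N$ with $|\bar N|<\kappa$, whose critical point $\bar\kappa$ is sent to $\kappa$. The assertion $(*)$ holds of $\bar N$ and the preimages $\bar\kappa,\bar\lambda,\bar\RR,\bar p,\dot M_0$ of the constants. In particular $\bar\kappa\in D$ and $\bar\lambda=\lambda_{\bar\kappa}$. Also $\bar\RR$ is the complete subforcing of $\PP_{\bar\kappa+1}$ that uses the coordinates in $\bar\lambda\setminus\{0\}$ at stage $\bar\kappa$.

\smallskip\noindent\emph{Lifting the embedding.} Take a generic $G_\kappa\of\PP_\kappa$ containing $\bar p$, and let $\bar G$ be the induced generic filter on $\bar\RR$. In $V[G_\kappa]$, define $q$ by
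$$q(j(\xi))=b^{\bar\kappa}_\xi\qquad\text{for }0<\xi<\bar\lambda.$$
Each $b^{\bar\kappa}_\xi$ is a branch through $T_{\bar\kappa}$, and by genericity it differs from $a_{\bar\kappa}=b^{\bar\kappa}_0$. So it is a node of $T_\kappa$, and $q\in\QQ_\kappa$. Force below $q$ to obtain a generic $G\of\PP_{\kappa+1}$.

For $(r,f)\in\bar\RR$ we have $j(r,f)=(r,f\circ j^{-1})$, since $|f|<\bar\kappa$ and $j$ fixes sets of rank below $\bar\kappa$. The choice of $q$ therefore gives $j[\bar G]\of G$. Hence $p=j(\bar p)\in G$, and $j$ lifts to an elementary embedding $\bar N[\bar G]\to N[G\cap\RR]$.

Let $M_0$ and $M$ be the values of $\dot M_0$ and $\dot M$. Then $j\res\bar\lambda$ is an isomorphism of $M_0$ with some $m\prec M$, where $|m|<\kappa$ and $m\cap\kappa=\bar\kappa$. By $(*)$, we have $M_0\models\varphi$ in $V[G_{\bar\kappa+1}]$. The later stages add no relations on $\bar\lambda$, so $m\models\varphi$ in $V[G]$. This contradicts $p\in G$.
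\end{proof}

\section{Second-order reflection without abundance}

We can now state the bi-interpretation with no hypothesis on the atoms. For a sentence $\psi$ of urelement class theory, let $S_n(\psi)$ be the following assertion of pure set theory: there are an inaccessible cardinal $\kappa$ and a cardinal $\nu$ such that $\HH(\kappa,\nu)\models\psi$ and $\kappa$ is $(\kappa+\nu)^{<\kappa}$-reflective for $\Pi^1_n$.

\begin{maintheorem}\label{Main.bi}
Any two of these theories are bi-interpretable:
\begin{enumerate}[start=0]
\item $\GBcU+{}$second-order reflection, that is, $\RU$;
\item $\KMU+\CC+{}$second-order reflection;
\item $\T+{}$``$\kappa$ is second-order $\lambda$-reflective.''
\end{enumerate}
For each $n$, theories (1) and (2) remain bi-interpretable when both are restricted to $\Pi^1_n$ assertions.

Moreover, for every sentence $\psi$, the theory $\RU+\psi$ is equiconsistent with $\ZFC+\{S_n(\psi)\mid n\geq1\}$. If $S_n(\psi)$ is strengthened to require $V_\kappa\prec_{\Sigma_n}V$, then the latter theory axiomatizes exactly the first-order consequences of $\RU+\psi$ about pure sets.
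\end{maintheorem}

The bi-interpretation of Hamkins and Yao is the case in which $\nu>\kappa$ is inaccessible.

\begin{proof}
Theories (0) and (1) coincide by fact \ref{Fact.shape}. The bi-interpretations follow from theorem \ref{Theorem.unroll} and lemma \ref{Lemma.transfer}. In particular, $\Pi^1_n$ reflection is equivalent over $\KMU+\CC$ to the single sentence $\rho_n$ saying that $\kappa$ is $\lambda$-reflective for $\Pi^1_n$ in the unrolling. In $\ZFC$, the unrolling of $\HH(\kappa,\nu)$ is $H_{\lambda^+}$, which is correct about this property.

Assume $\RU+\psi$, and let $C$ be the closed unbounded class of $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. Reflect the conjunction of $\sigma$, $\psi$, $\rho_n$ and ``$C$ is unbounded.'' We obtain a set $H_\mu(w)$ with $\mu\in C$ inaccessible. Together with its subsets, it is isomorphic to the structure $\HH(\mu,|w|)$ formed in $V$. So the pure sets satisfy the strengthened form of $S_n(\psi)$.

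Conversely, a proof from $\RU+\psi$ uses only finitely many instances of reflection. For all large enough $n$, its conclusion therefore holds in any $\HH(\kappa,\nu)$ witnessing $S_n(\psi)$. If the conclusion is a contradiction, then $\ZFC$ refutes $S_n(\psi)$. If it is a sentence about pure sets, then it holds in $V_\kappa$, and so it is true when $V_\kappa\prec_{\Sigma_n}V$ and $n$ is large enough.
\end{proof}

In the next statement, ``for each $n$'' indicates a scheme, and the witnesses may depend on $n$.

\begin{maintheorem}[Strength]\label{Main.strength}\
\begin{enumerate}
\item The theory $\RU+{}$``more than $\Ord$ many atoms'' is equiconsistent with $\ZFC$ plus, for each $n$, an inaccessible $\kappa$ that is $\kappa^+$-reflective for $\Pi^1_n$. It proves that there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals. If consistent, it remains so with the assertion that neither $\Ord$ nor any cardinal is subtle.
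\item The theory $\RU+{}$``$\Ord$ has a power class'' is equiconsistent with $\ZFC$ plus, for each $n$, a cardinal $\kappa$ that is $\kappa^+$-$\Pi^1_n$-subcompact. It implies the theory in (1), and it has a model if there is a quasicompact cardinal.
\item In the presence of $\GCH$, the urelement theories in (1) and (2) coincide. They are then equiconsistent with $\ZFC+\GCH$ plus the scheme in (2).
\item The theory $\RU+\AAA$ is equiconsistent with $\ZFC$ plus, for each $n$, a cardinal $\kappa$ that is $\delta$-$\Pi^1_n$-subcompact for some inaccessible $\delta>\kappa$. It proves the consistency of $\KM+\CC$ with a supercompact cardinal. If it is consistent, then so is $\RU$ with weakly abundant atoms and the assertion that neither $\Ord$ nor any cardinal is subtle.
\end{enumerate}
\end{maintheorem}

\begin{proof}
Each equiconsistency comes from main theorem \ref{Main.bi}, once we identify $S_n(\psi)$.

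(1) If $\nu>\kappa$, then $\lambda$-reflectivity implies $\kappa^+$-reflectivity. Conversely, we may take $\nu=\lambda=\kappa^+$. The inner model is given by theorem \ref{Theorem.inner} in the unrolling, whose $V_\kappa$ is the original class of pure sets. For the last claim, let $\psi'$ add the failure of subtlety to $\psi$. Theorem \ref{Theorem.force} with $\lambda_\alpha=\alpha^+$ forces $S_n(\psi')$ over any model of $\ZFC+S_{n'}(\psi)$. So every finite part of $\ZFC+\{S_n(\psi')\mid n\geq 1\}$ is consistent, and main theorem \ref{Main.bi} applies.

(2) Here $S_n(\psi)$ is equivalent to the existence of an inaccessible $\kappa$ that is $2^\kappa$-reflective for $\Pi^1_n$, since we may take $\nu=\lambda=2^\kappa$. Apply lemma \ref{Lemma.subcompact} with $\delta=\kappa^+$. The remaining claims follow from theorem \ref{Theorem.quasi} and the fact that $2^\kappa\leq\lambda$ implies $\nu>\kappa$.

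(3) Suppose that there are more than $\Ord$ many atoms but $\Ord$ has no power class. Reflect this, with $\sigma$, to some $H_\mu(w)$. Then $\mu<|w|<2^\mu$, so $\GCH$ fails. The equiconsistency follows as in (2), with $\GCH$ included in $\psi$.

(4) Apply lemma \ref{Lemma.subcompact} with $\delta=\nu=|H_\delta|$, and then theorem \ref{Theorem.strict}. For the last claim, argue as in (1), with $\lambda_\alpha$ the least inaccessible cardinal above $\alpha$. The forcing is $\kappa^+$-c.c., so $\lambda_\kappa$ remains weakly inaccessible.
\end{proof}

One natural question remains unanswered here. We do not know whether the theories in (1) and (2) are equiconsistent without $\GCH$. The argument against subtlety in theorem \ref{Theorem.force} works in every outer model of the extension, since Mahlo cardinals there are still in $D$. So further forcing cannot restore even a measurable cardinal at or below $\kappa$. Failures of square may not be enough either: Blue, Larson and Sargsyan \cite{BLS26} obtain the failure of $\square_\mu$ at every uncountable cardinal from less than a Woodin limit of Woodin cardinals.

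\section{Concluding philosophical remarks}

Hamkins and Yao read an excess of atoms as evidence that the cumulative hierarchy was stopped too early. Our results separate two things this might mean. Any well-ordered excess of atoms supplies further \emph{ordinals}, and under reflection that is already a commitment to inner models with a proper class of Woodin cardinals. Someone who accepts reflection therefore cannot regard the denial of limitation of size as mathematically idle.

Further \emph{ranks} are another matter. Even weakly abundant atoms need not suffice to form the power set of the old ordinals. The unrolling is then far taller than the original universe, yet $V_{\kappa+1}$ is not a set in it. It is the power classes that turn reflection into subcompactness and supercompactness outright. A case for those cardinals by way of urelements must therefore explain why the atoms should be as numerous as the classes of ordinals, and not just more numerous than the ordinals.

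\end{document}
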